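# A short proof of the coding theorem for the multiple access channel with noncausal and strictly causal state information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zaidi, Piantanida and Shamai gave an achievable region for a multiple access channel in which one encoder knows the states noncausally and the other strictly causally. The known proofs combine a channel code, a state-compression code and a Gel'fand–Pinsker code. We show that the theorem follows from two applications of one elementary rejection-sampling lemma, which we prove. The main step is to treat the description of the current state and the second encoder's *next* input as a single auxiliary variable. No compression index is sent, and the proof needs no binning, typical sets or backward decoding. It gives the theorem in its strongest form, in which the region equals the capacity region.

## 1. The theorem and its previous proofs

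### Model

Alphabets are finite, except in Section 4.3, and logarithms are to base 2. The states $S_1,S_2,\dots$ are i.i.d. with law $Q_S$, and the channel $\Gamma(y|s,x_1,x_2)$ is memoryless. A common message $W_c$ and a private message $W_1$ are uniform, and independent of each other and of the states. In a code of length $n$:

- Encoder 1 sends $X_1^n=\phi_1(W_c,W_1,S^n)$.
- Encoder 2 sends $X_{2,i}=\phi_{2,i}(W_c,S^{i-1})$ at time $i$.
- The decoder estimates $(W_c,W_1)$ from $Y^n$.

The capacity region $\mathcal C$ is the closure of the set of rate pairs $(R_c,R_1)$ attainable with arbitrarily small average error probability.

Let $\mathcal P$ be the set of laws
$$P=Q_S\,P_{X_2}\,P_{V,U,X_1|S,X_2}\,\Gamma_{Y|S,X_1,X_2}$$
with finite-valued $U$ and $V$. For $P\in\mathcal P$, put
$$r_c=I(V,X_2;Y)-I(V,X_2;S),\qquad r_1=I(U;Y|V,X_2)-I(U;S|V,X_2).$$
Let $\mathcal R(P)$ be the set of nonnegative pairs satisfying
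$$R_1\le r_1,\qquad R_c+R_1\le r_c+r_1=I(U,V,X_2;Y)-I(U,V,X_2;S).$$

**Theorem.** *For every $P\in\mathcal P$, we have $\mathcal R(P)\subseteq\mathcal C$.*

The main theorem of Zaidi, Piantanida and Shamai [1, Theorem 1] is the special case in which $P_{V,U,X_1|S,X_2}=P_{V|S}P_{U,X_1|S,X_2}$ and $r_c\ge0$.

### Previous proofs

The proof outlined in [1] builds on [4] and [5]. It combines Wyner–Ziv binning, Gel'fand–Pinsker binning and backward decoding, and it assumes that the decoder is given the last bin index.

In [2], the same authors proved the theorem as stated above, together with a matching converse. They gave two schemes (see also [3]). The first is based on noisy network coding: it repeats the messages in every block and decodes all blocks simultaneously, without uniquely decoding the compression indices. The second uses Wyner–Ziv binning and backward decoding. These are the simplest proofs that I know.

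### What is new

The theorem is known. The contribution is its reduction, through identity (1) below, to two instances of the same point-to-point lemma.

| | Wyner–Ziv proofs [1–3] | Noisy network coding proof [2] | This proof |
|---|---|---|---|
| Codes per block | three | three | two, of the same kind |
| Compression or bin index sent | yes | yes | no |
| Rates to choose besides $R_c,R_1$ | yes | yes | no |
| Decoding | backward | all blocks jointly | forward |
| Tools | strong typicality, covering, packing | strong typicality, covering, packing | union bound, weak law of large numbers |

The saving is in the scheme as well as in its analysis. Replacing the covering and packing lemmas in the earlier schemes by modern one-shot lemmas would still leave three codes and a compression index to carry.

Several ingredients come from elsewhere.

- The lemma of Section 2 is a form of the Gel'fand–Pinsker theorem [6] with exact sampling. Li and Anantharam [7] obtain such a statement from their Poisson matching lemma. Our proof of it adapts the rejection-sampling argument of Braverman and Rao [8].
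- Liu and Li [9] compose exact samplers in a general coding theorem for acyclic networks.
- Choudhuri, Kim and Mitra [10] obtain the rate $r_c$ in a single-user problem by forward decoding, with separate channel and Wyner–Ziv codes.
- Decoding over two blocks without Wyner–Ziv binning is used for relay channels in [11].

No result of these papers is assumed. Sections 2 and 3 are the entire proof. Section 4 is a supplement that derives the converse and the other three theorems of [1].

## 2. A sampling lemma

Bold letters denote sequences of length $n$, and $[M]=\{1,\dots,M\}$. The lemma says that a sender who sees $\mathbf A$ can embed a message in an exact sample of $\mathbf B$, so that a receiver who sees $\mathbf C$ recovers both the message and the sample.

**Lemma.** *Let $(A,B,C)$ be random variables, with $B$ taking values in a finite set $\mathcal B$. Let*
$$0\le R<H(B|A)-H(B|C),\qquad M=\lceil 2^{nR}\rceil .$$
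*For each $n$ there are a random key $\omega$ and maps $f,g$ such that the following hold for every $m\in[M]$, with $\epsilon_n\to0$ not depending on $m$.*

*(i) For each $\mathbf a$, the sequence $f(\omega,m,\mathbf a)$ has law exactly $P^n_{B|A}(\cdot|\mathbf a)$.*

*(ii) Suppose that $\mathbf A$ is independent of $\omega$, that $\mathbf B=f(\omega,m,\mathbf A)$, that $\mathbf C$ is conditionally independent of $\omega$ given $(\mathbf A,\mathbf B)$, and that $(\mathbf A,\mathbf B,\mathbf C)\sim P^n_{ABC}$. Then*
$$\Pr\{g(\omega,\mathbf C)\ne(m,\mathbf B)\}\le\epsilon_n .$$

*Proof.* Write $p=P^n_{B|A}$ and $q=P^n_{B|C}$. Give the board $[M]\times\mathcal B^n\times[0,1]$ the product of counting and Lebesgue measure, which we call area. Let $K$ be its total area. The key is an infinite sequence of independent uniform points of the board, called darts. Define two targets:
$$E=\{(m,\mathbf b,t): t\le p(\mathbf b|\mathbf a)\},\qquad D=\Big\{(m',\mathbf b,t): t\le \frac{q(\mathbf b|\mathbf c)}{nM}\Big\}.$$
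Here $m$ is fixed and $m'$ ranges over $[M]$. Thus $E$ has area $1$ and $D$ has area $1/n$.

Let $f(\omega,m,\mathbf a)$ be the $\mathbf b$-coordinate of the first dart in $E$. Let $g(\omega,\mathbf c)$ be the first two coordinates of the first dart in $D$. On the null event that there is no such dart, use any default value.

Call the first dart in $E$ the *hit*, and the darts before it the *misses*. For fixed $\mathbf a$, the hit is uniform on $E$, which proves (i). The hit is also independent of the list of misses. For any fixed set $F$ disjoint from $E$, the expected number of misses in $F$ is
$$\sum_{j\ge1}\Big(1-\frac1K\Big)^{j-1}\frac{\operatorname{area}(F)}{K}=\operatorname{area}(F).$$

In (ii), decoding succeeds if no miss lies in $D$ and the hit lies in $D$.

Given $\mathbf A$, further conditioning on $(\mathbf B,\mathbf C)$ fixes $D$ and leaves the law of the misses unchanged. Indeed, $\mathbf B$ is a function of the hit, and $\mathbf C$ is conditionally independent of $\omega$ given $(\mathbf A,\mathbf B)$. Taking $F=D\setminus E$ shows that some miss lies in $D$ with probability at most $1/n$.

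The hit lies in $D$ whenever $q(\mathbf B|\mathbf C)\ge nM\,p(\mathbf B|\mathbf A)$. So the error probability is at most
$$\epsilon_n=\frac1n+\Pr\Big\{\frac1n\sum_{i=1}^n\log\frac{P_{B|C}(B_i|C_i)}{P_{B|A}(B_i|A_i)}<\frac{\log (nM)}n\Big\}.$$
The summands are i.i.d. with mean $H(B|A)-H(B|C)>R$, and the threshold tends to $R$. Hence $\epsilon_n\to0$ by the weak law of large numbers. ∎

## 3. Proof of the theorem

### Two triples

Let $(S,X_2,V,U,X_1,Y)\sim P$, and let $(X_2',Y')$ be an independent copy of $(X_2,Y)$. The copy represents the next block. We use the lemma for the following two triples.

| | $A$ | $B$ | $C$ |
|---|---|---|---|
| common | $(S,X_2)$ | $(V,X_2')$ | $(Y,X_2,Y')$ |
| private | $(S,X_2,V)$ | $U$ | $(Y,X_2,V)$ |

For the private triple, $H(B|A)-H(B|C)=r_1$. For the common triple, since $X_2$ is independent of $S$,
$$
\begin{aligned}
H(B|A)-H(B|C)&=H(V|S,X_2)+H(X_2)-H(V|Y,X_2)-H(X_2|Y)\\
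&=H(V,X_2|S)-H(V,X_2|Y)=r_c .
\end{aligned}\tag{1}
$$

Assume for now that $r_c>0$ and $r_1>0$. Fix $0\le R_c<r_c$ and $0\le R_1<r_1$. Let $(f_c,g_c)$ and $(f_1,g_1)$ be the maps that the lemma gives for the two triples at these rates.

### Encoding

Use $L+1$ blocks of length $n$. For each $k\le L$ there are messages $m_{c,k}$ and $m_{1,k}$, of rates $R_c$ and $R_1$. For $k=L+1$, set both messages to $1$.

All parties share independent keys $\omega_{c,k}$ and $\omega_{1,k}$, and an independent initial sequence $\mathbf X_{2,1}\sim P^n_{X_2}$. For $k=1,\dots,L+1$, set
$$
\begin{aligned}
(\mathbf V_k,\mathbf X_{2,k+1})&=f_c\big(\omega_{c,k},m_{c,k},(\mathbf S_k,\mathbf X_{2,k})\big),\\
\mathbf U_k&=f_1\big(\omega_{1,k},m_{1,k},(\mathbf S_k,\mathbf X_{2,k},\mathbf V_k)\big).
\end{aligned}\tag{2}
$$
Encoder 1 then draws $\mathbf X_{1,k}$ from $P^n_{X_1|S,X_2,V,U}$, using fresh randomness. The channel inputs in block $k$ are $\mathbf X_{1,k}$ and $\mathbf X_{2,k}$.

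Encoder 1 can compute all these sequences. Encoder 2 can compute $\mathbf X_{2,k}$ from the common messages and the states of earlier blocks, so it is strictly causal.

### The hypotheses of the lemma hold

Fix the messages. We claim that the blocks $(\mathbf S_k,\mathbf X_{2,k},\mathbf V_k,\mathbf U_k,\mathbf X_{1,k},\mathbf Y_k)$ are independent, each with law exactly $P^n$.

Suppose inductively that $\mathbf X_{2,k}\sim P^n_{X_2}$ is independent of the earlier blocks. The state $\mathbf S_k$ and the keys of block $k$ are fresh. By (i), the first line of (2) therefore draws $\mathbf V_k$ from $P^n_{V|S,X_2}$ and, independently, $\mathbf X_{2,k+1}$ from $P^n_{X_2}$. Then $\mathbf U_k$, $\mathbf X_{1,k}$ and $\mathbf Y_k$ are drawn from their conditional laws under $P^n$, without reference to $\mathbf X_{2,k+1}$. So block $k$ has law $P^n$ and is independent of the earlier blocks, and $\mathbf X_{2,k+1}$ is independent of blocks $1,\dots,k$. This proves the claim.

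Hence, for $k\le L$, both triples have the law required in (ii), with unprimed variables taken from block $k$ and primed variables from block $k+1$.

The independence conditions in (ii) hold because the encoding uses each key only once. In detail, fix one call in (2), with key $\omega$, and let $\Xi$ collect all the other sources of randomness, including the states and the channel noise. Then $\Xi$ is independent of $\omega$, the input $\mathbf A$ is a function of $\Xi$, and $\mathbf B$ is a function of $(\omega,\mathbf A)$. So $\omega$ is independent of $\mathbf A$, and conditionally independent of $\Xi$ given $(\mathbf A,\mathbf B)$. Finally, $\mathbf C$ is a function of $(\Xi,\mathbf B)$.

### Decoding

Let $\epsilon_n$ be the larger of the two error bounds from the lemma. By (ii) and the union bound, with probability at least $1-2L\epsilon_n$ we have, for every $k\le L$,
$$
\begin{aligned}
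g_c\big(\omega_{c,k},(\mathbf Y_k,\mathbf X_{2,k},\mathbf Y_{k+1})\big)&=(m_{c,k},\mathbf V_k,\mathbf X_{2,k+1}),\\
g_1\big(\omega_{1,k},(\mathbf Y_k,\mathbf X_{2,k},\mathbf V_k)\big)&=(m_{1,k},\mathbf U_k).
\end{aligned}
$$
The decoder knows $\mathbf X_{2,1}$. On this event it recovers all the messages by evaluating the left sides for $k=1,\dots,L$ in turn.

Average over the messages. Then fix the keys, $\mathbf X_{2,1}$ and the randomness of Encoder 1 at values for which the error probability is at most $2L\epsilon_n$. This gives a deterministic code with rates at least $\frac L{L+1}(R_c,R_1)$. Letting $n\to\infty$, then $L\to\infty$ and $(R_c,R_1)\to(r_c,r_1)$, we obtain
$$(r_c,r_1)\in\mathcal C\qquad\text{whenever } r_c>0 \text{ and } r_1\ge0. \tag{3}$$
For $r_1=0$, the same argument applies with the private message omitted and $\mathbf U_k$ drawn directly from its conditional law.

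### The rest of the region

Rates can always be lowered. Private rate can also be converted into common rate, because Encoder 1 can treat part of the common message as private. So (3) proves the theorem when $r_c>0$. (If $r_1<0$, then $\mathcal R(P)$ is empty.)

Now let $r_c\le0$, and put $r=r_c+r_1$. By the same conversion, it suffices to show that $(0,r)\in\mathcal C$ when $r>0$.

*Suppose $I(X_2;Y)>0$.* Replace $U$ by $(U,V)$. Replace $V$ by a variable that equals $V$ with probability $\theta$ and an erasure symbol otherwise, according to an independent coin. The new law lies in $\mathcal P$ and has the same $r$. Its value of $r_c$ is $\theta r_c+(1-\theta)I(X_2;Y)$, which can be made equal to any sufficiently small $\delta>0$. By (3), $(\delta,r-\delta)\in\mathcal C$. Let $\delta\to0$.

*Suppose $I(X_2;Y)=0$.* Use a single block in which $\mathbf X_2$ is shared by all parties. Send the private message by applying the lemma to $A=(S,X_2)$, $B=(U,V)$ and $C=(Y,X_2)$. Draw $\mathbf X_1$ and fix the randomness as before. Here $H(B|A)-H(B|C)=r-I(X_2;Y)=r$, so $(0,r)\in\mathcal C$. ∎

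The proof did not use the finiteness of the output alphabet.

## 4. Supplement: the converse and the other theorems of [1]

The results of this section are due to [1, 2], and the arguments are standard. They are included so that every theorem of [1] is proved here.

Take any code of length $n$, and write $W=(W_c,W_1)$. By Fano's inequality, up to terms that vanish with the error probability,
$$R_1\le\tfrac1nI(W_1;Y^n|W_c),\qquad R_c+R_1\le\tfrac1nI(W;Y^n). \tag{4}$$
Let $T$ be uniform on $[n]$ and independent of everything else. Let $(S,X_1,X_2,Y)$ be the variables at time $T$. By strict causality, $S\sim Q_S$ is independent of $(T,X_2)$.

### 4.1 The capacity region and the common-message capacity

**Proposition 1** ([2, Theorem 1], [1, Theorem 3]). *The region $\mathcal C$ is the closure of $\bigcup_{P\in\mathcal P}\mathcal R(P)$. The common-message capacity is*
$$\max\,[\,I(U,X_2;Y)-I(U;S|X_2)\,],$$
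*where the maximum is over laws $Q_SP_{X_2}P_{U,X_1|S,X_2}\Gamma$.*

*Proof.* For a random variable $J$, put $\Delta(J)=H(Y^n|J)-H(S^n|J)$. Telescoping the sequence $H(S^i,Y_{i+1}^n|J)$, $0\le i\le n$, gives
$$\Delta(J)=\sum_{i=1}^n\big[H(Y_i|J,S^{i-1},Y_{i+1}^n)-H(S_i|J,S^{i-1},Y_{i+1}^n)\big].$$
Set $V=(T,W_c,S^{T-1},Y_{T+1}^n)$ and $U=W_1$. The resulting law lies in $\mathcal P$, and $X_2$ is a function of $V$. Moreover,
$$
\begin{aligned}
\Delta(\varnothing)&\le n[H(Y)-H(S)],\\
\Delta(W_c)&=n[H(Y|V)-H(S|V)],\\
\Delta(W)&=n[H(Y|U,V)-H(S|U,V)].
\end{aligned}
$$
Since $W$ is independent of $S^n$,
$$I(W_1;Y^n|W_c)=\Delta(W_c)-\Delta(W)=nr_1,$$
$$I(W;Y^n)=\Delta(\varnothing)-\Delta(W)\le n(r_c+r_1).$$
Together with (4) and the theorem, this proves the first statement.

For the second statement, merging $(U,V)$ into one variable in the sum-rate bound gives the converse. Achievability is the theorem with the given auxiliary variable as $V$ and with $U$ constant.

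To see that the maximum is attained, apply Carathéodory's theorem for each $x_2$. It shows that $|\mathcal S||\mathcal X_1|+1$ values of $U$ suffice to preserve both $P_{S,X_1|X_2=x_2}$ and $H(S|U,X_2=x_2)-H(Y|U,X_2=x_2)$, and hence the objective. Compactness finishes the proof. ∎

### 4.2 The outer bound

**Proposition 2** ([1, Theorem 2]). *The region $\mathcal C$ lies in the closure of the set of pairs satisfying*
$$R_1\le I(X_1;Y|S,X_2),\qquad R_c+R_1\le I(X_1,X_2;Y|S)-I(X_2;S|Y)$$
*for some law $Q_SP_{X_2}P_{X_1|S,X_2}\Gamma$.*

*Proof.* The messages are independent of the states, $X_2^n$ is a function of $(W_c,S^n)$, and the channel is memoryless. Therefore
$$I(W_1;Y^n|W_c)\le I(W_1;Y^n|W_c,S^n)\le\sum_i I(X_{1,i};Y_i|S_i,X_{2,i})\le nI(X_1;Y|S,X_2). \tag{5}$$
Next, $S_i$ is independent of $(W,S^{i-1})$, which determines $X_{2,i}$. Hence
$$I(S^n;Y^n|W)=\sum_iI(S_i;W,S^{i-1},Y^n)\ge\sum_i I(S_i;X_{2,i},Y_i)\ge nI(S;X_2,Y).$$
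Using memorylessness again,
$$I(W;Y^n)=I(W,S^n;Y^n)-I(S^n;Y^n|W)\le n\big[I(S,X_1,X_2;Y)-I(S;X_2,Y)\big]. \tag{6}$$
By the chain rule, the bracket equals $I(X_1,X_2;Y|S)-I(X_2;S|Y)$. Now apply (4). ∎

### 4.3 The Gaussian channel

Let $Y=X_1+X_2+S+Z$, with independent $S\sim\mathcal N(0,Q)$ and $Z\sim\mathcal N(0,N)$. Impose the power constraints $\sum_iX_{j,i}^2\le nP_j$ for $j=1,2$. The parameters $P_1,P_2,Q,N$ are positive. Write $G(x)=\frac12\log(1+x)$.

For $\rho_{12}\ge0\ge\rho_{1s}$ with $\rho_{12}^2+\rho_{1s}^2\le1$, put
$$d=P_1(1-\rho_{12}^2-\rho_{1s}^2),\qquad \kappa=(\sqrt{P_2}+\rho_{12}\sqrt{P_1})^2,\qquad \sigma=(\sqrt Q+\rho_{1s}\sqrt{P_1})^2 .$$

**Proposition 3** ([1, Theorem 4], with the misprint $\rho_{2s}$ read as $\rho_{1s}$). *The capacity region is the union, over these $(\rho_{12},\rho_{1s})$, of the sets of nonnegative pairs satisfying*
$$R_1\le G\Big(\frac dN\Big),\qquad R_c+R_1\le G\Big(\frac dN\Big)+G\Big(\frac{\kappa}{\sigma+d+N}\Big).$$

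*Proof of achievability.* The lemma also holds for real $B$, with conditional densities and differential entropies, provided that the log-densities are integrable. Use the board $[M]\times\mathbb R^n\times[0,\infty)$, and let darts arrive as a Poisson process in time, at rate one per unit area. The hit is uniform on $E$. Its arrival time has mean one and is independent of its position, and the darts outside $E$ are independent of both. So the hit is again independent of the misses, and the expected number of misses in $F$ is again $\operatorname{area}(F)$. The rest of the proof of the lemma is unchanged, and so is the proof of (3).

We use the generalized dirty-paper choice of [4], which builds on [12]. Let $X_2\sim\mathcal N(0,P_2)$, $X_0\sim\mathcal N(0,d)$ and $S$ be independent. Let $V$ be constant, and set
$$X_1=\alpha X_2+\beta S+X_0,\qquad U=X_0+\lambda(1+\beta)S,$$
where $\alpha=\rho_{12}\sqrt{P_1/P_2}$, $\beta=\rho_{1s}\sqrt{P_1/Q}$ and $\lambda=d/(d+N)$. Then $\mathbb EX_1^2=P_1$ and
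$$r_c=I(X_2;Y)=G\Big(\frac\kappa{\sigma+d+N}\Big)>0 .$$
If $d=0$, then $U$ is constant and $r_1=0$. Otherwise, the Gaussian variable
$$U-\lambda\big(Y-(1+\alpha)X_2\big)=X_0-\lambda(X_0+Z)$$
has variance $dN/(d+N)$. It is uncorrelated with $X_0+Z$, $S$ and $X_2$, and so is independent of $(Y,X_2)$. Hence
$$r_1=h(U|S,X_2)-h(U|Y,X_2)=G(d/N).$$

To meet the power constraints, run the scheme with slightly smaller powers. Let each encoder send $0$ whenever its next symbol would exceed its budget. Before the keys are fixed, the intended inputs are exactly i.i.d., so this happens with vanishing probability. Now (3), continuity in $P_1,P_2$ and rate conversion give the region.

*Proof of the converse.* Inequalities (4)–(6) remain valid. At time $T$, the variables $S$ and $X_2$ are orthogonal in $L^2$, and $Z$ is independent of $(S,X_1,X_2)$. Write $X_1=\alpha X_2+\beta S+X_0$, with $X_0$ orthogonal to $X_2$ and $S$. Put
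$$d'=\mathbb EX_0^2,\qquad \kappa'=(1+\alpha)^2\,\mathbb EX_2^2,\qquad \sigma'=(1+\beta)^2Q .$$
The Gaussian law maximizes entropy for a given second moment, so
$$I(X_1;Y|S,X_2)\le G\Big(\frac{d'}N\Big),\qquad I(S,X_1,X_2;Y)\le G\Big(\frac{\kappa'+\sigma'+d'}N\Big),$$
$$I(S;X_2,Y)\ge G\Big(\frac{\sigma'}{d'+N}\Big).$$
For the last inequality, note that the best linear estimate of $S$ from $Y-(1+\alpha)X_2$ has mean square error $Q(d'+N)/(\sigma'+d'+N)$. The bracket in (6) is therefore at most
$$G\Big(\frac{\kappa'+\sigma'+d'}N\Big)-G\Big(\frac{\sigma'}{d'+N}\Big)=G\Big(\frac{d'}N\Big)+G\Big(\frac{\kappa'}{\sigma'+d'+N}\Big).$$

The power constraints give $\mathbb EX_2^2\le P_2$ and $\alpha^2\mathbb EX_2^2+\beta^2Q+d'\le P_1$. So we may choose
$$\rho_{1s}=\min(\beta,0)\sqrt{Q/P_1},\qquad \rho_{12}=\sqrt{1-\rho_{1s}^2-d'/P_1},$$
and then $\rho_{12}^2P_1\ge\alpha^2\mathbb EX_2^2$. With this choice, $d=d'$, $\kappa\ge\kappa'$ and $\sigma\le\sigma'$, which gives the two stated bounds. The stated region is compact, so it contains all limits of such rate pairs. ∎
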